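# A short proof of Anashin's ergodicity criterion for compatible $p$-adic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anashin proved that a 1-Lipschitz transformation of $\mathbb Z_p$, $p$ odd, whose interpolation coefficients decrease at least as fast as $i!$ is ergodic as soon as it permutes the residues modulo one explicit power of $p$ in a single cycle. We give a short self-contained proof, with the same power of $p$. Newton's formula shows that on small balls the function has the shape $c+at+pbt^2$ modulo $p^2$. This shape survives composition, so ergodicity reduces to summing a quadratic polynomial over the residues modulo $p$. The same sum proves Anashin's criterion for functions uniformly differentiable modulo $p^2$, for all primes.

## 1. Introduction.

A congruential generator $x_{i+1}\equiv f(x_i)\pmod{p^k}$ has full period when $f$ permutes $\mathbb Z/p^k$ in a single cycle. For large $k$ this cannot be tested directly, so one looks for a small modulus that decides the question for all $k$ at once. For polynomials with integer coefficients, $p^2$ suffices if $p\ge5$, and $p^3$ if $p\le3$; see Larin [7] and desJardins and Zieve [4].

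Anashin [2, Theorem 4.1] found such a modulus, for odd $p$, in a much larger class $\mathcal A$. It contains, for instance, all 1-Lipschitz maps of $\mathbb Z_p$ given by polynomials with rational coefficients. This result, stated as theorem 3.1 below, is the subject of the present paper.

The proof in [2] has three stages. First comes a criterion for functions uniformly differentiable modulo $p^2$ [2, 3.14–3.15]. Next, explicit formulae are found for the first and second order coefficients of $f$, together with their periodicity and a congruence linking them [2, 4.2–4.6]. Finally both coefficients are followed along an orbit, by means of nested sums and products.

The shorter arguments known to us, in [4] and in Durand and Paccaut [5, Proposition 9], concern polynomials over $\mathbb Z_p$. They rely on integral Taylor coefficients, which a function of $\mathcal A$ need not have. For the surrounding theory and later criteria see [3, 6].

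Our proof never computes a local coefficient, and never compares the coefficients at two different points. It uses only the *shape* of the local expansion, and has three steps.

1. The shape is preserved by composition, so the first return map to a ball has it too (lemma 2.3).
2. The displacement of this return map modulo $p^2$ depends only on the argument modulo $p$. Hence its $p$th iterate is a translation, by a sum over all residues (lemma 2.4).
3. For $f\in\mathcal A$, each term of Newton's formula separately has the required shape (lemma 3.2).

The first two steps also yield [2, Theorem 3.14] in full; see corollary 2.5.

Several ingredients are borrowed. The rescaled return map is the method of [4]. The sum of squares which singles out $p=3$ occurs in [4], [5] and [2]. Newton's formula with the quotients $\Delta^jf/j$, the integrality of these quotients, and the use of a second order expansion come from [1, 2]. Telescoping along a complete system of residues is used in [2, 2.5 and 4.12] for special functions. Our contribution is the reduction of the whole theorem to the three steps above. No result of these papers is assumed in the proof.

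We now fix the terminology. Throughout, $p$ is a prime, $\operatorname{ord}_p$ is the $p$-adic valuation, $\mu$ is the Haar probability measure on $\mathbb Z_p$, and $f^k$ is the $k$th iterate of $f$. A congruence $u\equiv v\pmod h$ means $u-v\in h\mathbb Z_p$.

A function $f\colon\mathbb Z_p\to\mathbb Z_p$ is *compatible* if $f(x+h)\equiv f(x)\pmod h$ for all $x,h\in\mathbb Z_p$. It is *transitive modulo* $p^k$ if it induces a single cycle permutation of $\mathbb Z/p^k$. If $f$ induces a map of $\mathbb Z/p^k$, this holds iff some point first returns to its own residue class after exactly $p^k$ steps. The function is *ergodic* if it preserves $\mu$ and every measurable $U$ with $f^{-1}(U)=U$ has measure $0$ or $1$.

The following fact is standard ([2, 1.1], [5, Theorem 6]); we include a proof for completeness.

**1.1 Proposition.** *A compatible function is ergodic iff it is transitive modulo $p^k$ for all $k\ge1$.*

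*Proof.* Let $f$ be ergodic. The preimage of a residue class modulo $p^k$ is a union of such classes and has measure $p^{-k}$, so $f$ permutes the classes. The union of the classes in one cycle is invariant and has positive measure, so there is only one cycle.

Conversely, let $f$ be transitive modulo every $p^k$. Preimages of balls are balls of the same radius, so $f$ preserves $\mu$. If $f^{-1}(U)=U$, then $\mu(U\cap f^{-1}(V))=\mu(U\cap V)$ for every ball $V$. By transitivity, $\mu(U\cap V)$ depends only on the radius of $V$, and so equals $\mu(U)\mu(V)$. This equality extends from balls to all measurable $V$, and $V=U$ gives $\mu(U)\in\{0,1\}$. ∎

## 2. Hensel lift via return maps.

Functions in this section need not be compatible.

**2.1 Definition.** Let $n\ge1$. A function $f\colon\mathbb Z_p\to\mathbb Z_p$ belongs to $\mathcal S_n$ if for each $x\in\mathbb Z_p$ there are $a,b\in\mathbb Z_p$ such that

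$$
f(x+p^nt)\equiv f(x)+p^nt\,(a+pbt)\pmod{p^{n+2}t}\qquad\text{for all }t\in\mathbb Z_p. \tag{$\heartsuit$}
$$

Any such $(a,b)$ is called a *pair of $f$ at $x$, of level $n$*. We write $f\in\mathcal L_n$ if at every point one can take $b=0$.

Replacing $t$ by $pt$ shows that a pair $(a,b)$ of level $n$ gives the pair $(a,0)$ of level $n+1$. Hence

$$
\mathcal L_n\subset\mathcal S_n\subset\mathcal L_{n+1}.
$$

By $(\heartsuit)$, a function of $\mathcal S_n$ induces a map of $\mathbb Z/p^k$ for every $k\ge n$. If it is transitive modulo $p^k$, it is therefore transitive modulo $p^l$ for $n\le l\le k$.

**2.2 Theorem.** *In each of the following cases $f$ is transitive modulo $p^k$ for all $k\ge n$:*

(a) *$p\ge5$, $f\in\mathcal S_n$, and $f$ is transitive modulo $p^{n+1}$;*

(b) *$p=3$, $f\in\mathcal L_n$, and $f$ is transitive modulo $3^{n+1}$;*

(c) *$p=2$, $f\in\mathcal L_n$, and $f$ is transitive modulo $2^{n+2}$.*

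The proof uses two lemmas.

**2.3 Lemma.** *If $(a,b)$ is a pair of $f$ at $x$ and $(a',b')$ is a pair of $g$ at $f(x)$, both of level $n$, then $(aa',\,a'b+a^2b')$ is a pair of $g\circ f$ at $x$, of level $n$. In particular, $\mathcal S_n$ and $\mathcal L_n$ are closed under composition.*

*Proof of the lemma 2.3.* Write $f(x+p^nt)=f(x)+p^ns$, where $s\equiv t(a+pbt)\pmod{p^2t}$. Then $s\in t\mathbb Z_p$ and $s\equiv at\pmod p$. So, modulo $p^{n+2}t$,

$$
g(f(x)+p^ns)-g(f(x))\equiv p^ns(a'+pb's)\equiv p^nt(a+pbt)(a'+pb'at)\equiv p^nt\bigl(aa'+p(a'b+a^2b')t\bigr).\qquad∎
$$

**2.4 Lemma.** *Let $f\in\mathcal S_n$ be transitive modulo $p^{n+1}$, and put $q=p^n$. Let $x\in\mathbb Z_p$, let $(a,b)$ be a pair of $f^q$ at $x$ of level $n$, and put $c=(f^q(x)-x)/q$. Then $c$ is a unit of $\mathbb Z_p$, $a\equiv1\pmod p$, and $f$ is transitive modulo $p^{n+2}$ iff*

$$
\sigma=\sum_{u=0}^{p-1}\bigl(c+(a-1)u+pbu^2\bigr)\not\equiv0\pmod{p^2}.
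$$

*Proof of the lemma 2.4.* Since $f$ is transitive modulo $q$, the map $f^q$ sends $x+q\mathbb Z_p$ into itself. Define $G\colon\mathbb Z_p\to\mathbb Z_p$ by $f^q(x+qt)=x+qG(t)$. By $(\heartsuit)$,

$$
G(t)\equiv c+at+pbt^2\pmod{p^2}.
$$

Since $f$ is transitive modulo $pq$, the map $G$ induces a cycle of length $p$ on $\mathbb Z/p$. Thus $t\mapsto c+at$ has no fixed point modulo $p$, which forces $a\equiv1$ and $c\not\equiv0\pmod p$.

It follows that the displacement

$$
G(t)-t\equiv c+(a-1)t+pbt^2\pmod{p^2}
$$

depends only on $t$ modulo $p$. The points $t,G(t),\dots,G^{p-1}(t)$ represent each residue modulo $p$ once. Adding their displacements gives $G^p(t)\equiv t+\sigma\pmod{p^2}$ for every $t$, and hence

$$
f^{kpq}(x)\equiv x+kq\sigma\pmod{p^2q}\qquad(k\ge1).
$$

Every return time of $x$ modulo $p^2q$ is a multiple of $pq$, by transitivity modulo $pq$. Also $\sigma\equiv0\pmod p$. So the first return time is $pq$ if $\sigma\equiv0\pmod{p^2}$, and $p^2q$ otherwise. ∎

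*Proof of the theorem 2.2.* In each case it suffices to gain one power of $p$, because the hypothesis then holds with $n+1$ in place of $n$. By 2.3, the iterates of $f$ lie in the same class as $f$. So 2.4 applies, and in cases (b) and (c) we may take $b=0$. We have

$$
\sigma=pc+(a-1)\,\frac{p(p-1)}2+pb\,\frac{p(p-1)(2p-1)}6 .
$$

In cases (a) and (b) the last two terms vanish modulo $p^2$. So $\sigma\equiv pc\not\equiv0\pmod{p^2}$, and $f$ is transitive modulo $p^{n+2}$.

In case (c), $\sigma=2c+a-1$ with $a$ and $c$ odd, so $\sigma\not\equiv0\pmod4$ iff $a\equiv1\pmod4$. As $f$ is transitive modulo $2^{n+2}$, lemma 2.4 shows that $f^{2^n}$ has the pair $(1,0)$ of level $n$ at every point. By 2.3 the same holds for $f^{2^{n+1}}$, at level $n$ and hence at level $n+1$. Now 2.4, applied at level $n+1$, shows that $f$ is transitive modulo $2^{n+3}$. ∎

Following [2], call $f$ *uniformly differentiable modulo $p^2$, with integer-valued derivative*, if there are $f'_2\colon\mathbb Z_p\to\mathbb Z_p$ and $N\ge1$ such that

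$$
f(x+h)\equiv f(x)+hf_2'(x)\pmod{p^{K+2}}\qquad(x\in\mathbb Z_p,\ K\ge N,\ h\in p^K\mathbb Z_p).
$$

The least such $N$ is denoted by $N_2(f)$. Call $f$ *asymptotically ergodic* if it is transitive modulo $p^k$ for all large $k$.

**2.5 Corollary** ([2, Theorem 3.14]). *Let $f$ be uniformly differentiable modulo $p^2$, with integer-valued derivative. Then $f$ is asymptotically ergodic iff it is transitive modulo $p^{N_2(f)+1}$ (for odd $p$), or modulo $2^{N_2(f)+2}$ (for $p=2$).*

*Proof.* Taking $K=\operatorname{ord}_ph$ shows that $f\in\mathcal L_{N_2(f)}$. Necessity follows from the remark preceding 2.2, and sufficiency from 2.2. ∎

## 3. The starting point of the lift.

The class $\mathcal A$ consists of the compatible functions $f\colon\mathbb Z_p\to\mathbb Z_p$ whose interpolation series

$$
f(x)=\sum_{i=0}^\infty a_i\binom xi
$$

satisfies $\operatorname{ord}_pa_i\ge\operatorname{ord}_p(i!)-\rho$ for all $i$ and some integer $\rho\ge0$. Let $\rho(f)$ be the least such $\rho$, and put

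$$
\lambda(f)=\min\Bigl\{k\ge1:\ 2\,\frac{p^k-1}{p-1}-k>\rho(f)\Bigr\}.
$$

**3.1 Theorem** ([2, Theorem 4.1]). *Let $p$ be odd and $f\in\mathcal A$. Then $f$ is ergodic iff it is transitive modulo $p^{\lambda(f)+1}$ (for $p\ge5$), or modulo $3^{\lambda(f)+2}$ (for $p=3$).*

In view of 2.2, the task is to show that $f\in\mathcal S_{\lambda(f)}$. Put $\Delta f(x)=f(x+1)-f(x)$ and

$$
d_j(x)=\frac{\Delta^jf(x)}{j}\qquad(j\ge1).
$$

**3.2 Lemma.** *Let $p$ be any prime, let $f$ be compatible, and let $q=p^n$ with $n\ge1$. Suppose that, for all $x\in\mathbb Z_p$,*

$$
d_{2q}(x)\equiv0\pmod p,\qquad d_j(x)\equiv0\pmod{p^2}\quad(j>2q).
$$

*Then $f\in\mathcal S_n$.*

*Proof of the lemma 3.2.* For a positive integer $h$, Newton's formula $f(x+h)=\sum_{j}\binom hj\Delta^jf(x)$ can be written as

$$
\frac{f(x+h)-f(x)}{h}=\sum_{j\ge1}d_j(x)\binom{h-1}{j-1}. \tag{$\spadesuit$}
$$

The left side lies in $\mathbb Z_p$ by compatibility. On the right, the term $j=h$ is $d_h(x)$ and all later terms vanish. By induction on $h$, every $d_h$ takes values in $\mathbb Z_p$. For $q<j<2q$ we have $d_j=(q/j)\,\Delta^{j-q}d_q$ and $q/j\in p\mathbb Z_p$. Together with the hypothesis, this gives $d_j\equiv0\pmod p$ for all $j>q$.

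Fix $x$ and take $h=qt$, with $t$ a positive integer. Modulo $p^2$, only the terms with $j\le2q$ remain in $(\spadesuit)$. The $j$th term is

$$
d_j(x)\prod_{i=1}^{j-1}\Bigl(\frac qi\,t-1\Bigr),
$$

and here $q/i\in p\mathbb Z_p$ unless $i=q$. We claim that modulo $p^2$ this term has the form $\alpha_j+p\beta_jt$, with $\alpha_j,\beta_j\in\mathbb Z_p$ independent of $t$.

- If $j\le q$, the index $i=q$ does not occur. The coefficient of $t^r$ in the product is then divisible by $p^r$, which gives the claim.
- If $q<j\le2q$, the factor with $i=q$ is $t-1$, and all the others are $-1$ modulo $p$. Since $p$ divides $d_j(x)$, the term is congruent to $(-1)^jd_j(x)(t-1)$ modulo $p^2$, which again gives the claim.

Summing over $j$ and multiplying by $qt$, we obtain $(\heartsuit)$ with $a=\sum\alpha_j$ and $b=\sum\beta_j$, for all positive integers $t$. These are dense in $\mathbb Z_p$ and $f$ is continuous, so $(\heartsuit)$ holds for all $t\in\mathbb Z_p$. ∎

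*Proof of the theorem 3.1.* Necessity is contained in 1.1. For sufficiency, write $\rho=\rho(f)$, $\lambda=\lambda(f)$ and $q=p^\lambda$. By Legendre's formula and the definition of $\lambda$,

$$
\operatorname{ord}_p\bigl((2q-1)!\bigr)=\sum_{s=1}^{\lambda}(2p^{\lambda-s}-1)=2\,\frac{p^\lambda-1}{p-1}-\lambda\ \ge\ \rho+1 .
$$

From $\Delta^jf(x)=\sum_{i\ge j}a_i\binom x{i-j}$ we get $\operatorname{ord}_p\Delta^jf(x)\ge\operatorname{ord}_p(j!)-\rho$, that is,

$$
\operatorname{ord}_pd_j(x)\ge\operatorname{ord}_p\bigl((j-1)!\bigr)-\rho .
$$

The right side is at least $1$ for $j=2q$. For $j>2q$ the factorial contains the further factor $2q$, so the right side is at least $2$. By 3.2, $f\in\mathcal S_\lambda\subset\mathcal L_{\lambda+1}$.

Apply 2.2(a) with $n=\lambda$ if $p\ge5$, and 2.2(b) with $n=\lambda+1$ if $p=3$. We find that $f$ is transitive modulo $p^k$ for all large $k$, hence for all $k$ by compatibility. By 1.1, $f$ is ergodic. ∎

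*Note.* The inclusion $f\in\mathcal S_{\lambda(f)}$ did not use that $p$ is odd. So for $p=2$, case (c) of 2.2 shows that $f\in\mathcal A$ is ergodic iff it is transitive modulo $2^{\lambda(f)+3}$. We do not claim that this modulus is the least possible.

## 4. Consequences: a discussion.

If all $a_i/i!$ are $p$-adic integers, then $\rho(f)=0$ and $\lambda(f)=1$. Theorem 3.1 then gives the moduli $p^2$ for $p\ge5$ and $27$ for $p=3$, as in [2, Theorem 4.9].

For a compatible polynomial over $\mathbb Q_p$ there is no need to find $\rho(f)$. Choose $n\ge1$ with $2p^n>\deg f$. Then $d_j=0$ for $j\ge2p^n$, so 3.2 applies at once. The polynomial is ergodic iff it is transitive modulo $p^{n+1}$, $3^{n+2}$ or $2^{n+3}$, according as $p\ge5$, $p=3$ or $p=2$; compare [2, Proposition 4.7].

For $p\ge5$, the exponent in 3.1 cannot be lowered for any value of $\lambda$. To see this, let $q=p^k$ with $k\ge1$, and put

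$$
f(x)=1+x+q\binom xq .
$$

All its $d_j$ take values in $\mathbb Z_p$, so $f$ is compatible by $(\spadesuit)$ and continuity. We have $\rho(f)=\operatorname{ord}_p((q-1)!)$. Since $\lambda(f)$ is the least $l\ge1$ with $\operatorname{ord}_p((2p^l-1)!)>\rho(f)$, we get $\lambda(f)=k$. Clearly $f$ is transitive modulo $q$. However, Lucas' theorem gives $f(x+qt)\equiv f(x)+2qt\pmod{pq}$. Every pair $(a,b)$ of $f^q$ of level $k$ therefore has $a\equiv2^q\equiv2\pmod p$, and by 2.4 the function $f$ is not transitive modulo $pq$.

The exceptional role of $p=3$ comes from a single place, the sum $0^2+1^2+2^2\not\equiv0\pmod3$ in lemma 2.4. The extra power of $3$ is needed already for $\lambda=1$: the polynomial $1+4x+4x^3+2x^5$ is transitive modulo $9$ but not modulo $27$ [5, Section 4.1].
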